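# Morse index bounds in the viscosity method on Banach manifolds, and an exact entropy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat constructed min-max critical points of $F+\sigma^2G$ that satisfy both Struwe's entropy condition and the Lazer–Solimini index bounds, assuming an energy bound and a Hilbert–Fredholm hypothesis. We prove the entropy estimate and the upper index bound with neither assumption, on any complete $C^2$ Finsler manifold and at every parameter. The lower index bound holds at the same point under a weak local condition. This condition cannot be dropped, and it covers non-Fredholm functionals such as the Sacks–Uhlenbeck energy. For homological families we improve the entropy inequality to an identity: every derived number of the min-max value equals $\partial_\sigma F_\sigma$ at a critical point satisfying both index bounds.

## 1. Introduction

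### 1.1. Known results

For one functional on a Hilbert manifold with Fredholm Hessians, index bounds for min-max critical points are due to Lazer–Solimini [LS], Viterbo [V] and Ghoussoub [G]. Michelat [M, Theorem 1.1] combined them with Struwe's monotonicity trick [S] for $F_\sigma=F+\sigma^2G$. He assumes:

1. the Palais–Smale condition;
2. an *energy bound*: $\|dG\|$ is bounded on sublevel sets of $F_\sigma$;
3. at critical points, the Hessian is Fredholm on a Hilbert space densely embedded in the tangent space;
4. non-triviality of the min-max.

For five types of $d$-dimensional families he obtains critical points along some sequence $\sigma_k\to0$. They satisfy $\sigma_k^2G\le(\log\frac1{\sigma_k}\log\log\frac1{\sigma_k})^{-1}$ and one or both of the bounds $\operatorname{ind}\le d\le\operatorname{ind}+\operatorname{null}$. He describes (2) as necessary for the argument and (3) as probably necessary.

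The best other results I know are the following.

- Building on Fang–Ghoussoub [FG], Borthwick–Chang–Jeanjean–Soave [BCJS] obtain bounded Palais–Smale sequences of approximate index at most $d$ for almost every parameter. They treat homotopic families on a mass constraint in Hilbert space, with Hölder continuous Hessian. Juneman–Li–Wei [JLW] prove a selection result of Fang–Ghoussoub type for paths in $C^3$ Banach manifolds.
- For particular geometric functionals, Cheng–Zhou [CZ] and Gao–Zhu [GZ] combine monotonicity estimates with the upper index bound, using deformations inspired by Marques–Neves [MN].
- For a single quasilinear functional on a Banach space, there are two-sided estimates without entropy information; see [CV, CDV] and the earlier work [U].

### 1.2. Setting

Let $X$ be a complete $C^2$ Finsler manifold without boundary, modelled on an arbitrary Banach space. Let $\rho$ be the minimum of $1$ and the Finsler distance, and put $N_r(Y)=\{y:\rho(y,Y)<r\}$. Fix a closed set $B\subset X$, possibly empty.

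As in [M], we consider five types of $d$-dimensional families $\mathcal A$. All members are compact, and (co)homology is singular.

- **(a) Homotopic.** The images of a collection of maps $\gamma:(M,M_0)\to(X,B)$ that is closed under homotopies rel $M_0$. Here $(M,M_0)$ is a compact metric pair with $M$ of covering dimension at most $d$.
- **(b) Homological.** Given $S\subset H_d(X,B;R)$, the sets $A$ such that the image of $H_d(A,A\cap B;R)$ meets $S$.
- **(c) Cohomological.** Given $a\in H^d(X)$ with any coefficients, the sets $A$ with $a|_A\ne0$. Here $B=\emptyset$.
- **(d) Dual.** Given a set $\mathcal H$ of continuous maps $B\to\mathbb R^d$, the sets $A$ on which every continuous $h:X\to\mathbb R^d$ with $h|_B\in\mathcal H$ has a zero.
- **(e) Co-dual.** The members of a dual family of Hausdorff dimension less than $d+1$.

A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For a Euclidean space $V$ and a Banach space $W$, put
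$$Q_s=\{(v,w)\in V\times W:|v|\le s,\ |w|\le s\}.$$
A *box of rank $\dim V$* at $x$ is a bi-Lipschitz embedding $Q_4\to X$ that sends $0$ to $x$ and the interior of $Q_4$ onto an open set. We identify each $Q_s$ with its image, which is complete and hence closed. Boxes can be shrunk by rescaling.

A box is a *valley*, respectively a *ridge*, for $f$ if for some modulus $\omega$, all $(v,w)\in Q_4$ and all $t\in[0,1]$,
$$f(v,tw)+\omega((1-t)|w|)\le f(v,w),\qquad\text{respectively}\qquad f(v,w)+\omega((1-t)|v|)\le f(tv,w).$$

A critical point $x$ is **tame** if $\operatorname{ind}x=\infty$, or if there is a valley at $x$ of rank at most $\operatorname{ind}x+\operatorname{null}x$. Hypothesis (3) implies tameness (Lemma 1). So does ellipticity, for integral functionals on $W^{\ell,p}$ (Proposition 6).

### 1.3. New results

Write $\beta(\sigma)=\inf_{A\in\mathcal A}\sup_AF_\sigma$, and
$$D_+\beta(\sigma)=\liminf_{h\downarrow0}\frac{\beta(\sigma+h)-\beta(\sigma)}h,\qquad \dot F_\sigma(x)=\liminf_{(h,y)\to(0^+,x)}\frac{F_{\sigma+h}(y)-F_\sigma(y)}h .$$

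**Theorem A.** *Fix $\sigma$. Suppose that $f=F_\sigma$ is $C^2$, that $c=\beta(\sigma)$ is finite, that $\sup_Bf<c$, and that $f$ satisfies the Palais–Smale condition at level $c$. For $h>0$ let $F_{\sigma+h}:X\to(-\infty,\infty]$ be arbitrary functions with $F_{\sigma+h}\ge f$. Then $f$ has a critical point $x$ at level $c$ with all the following properties.*

1. *$\dot F_\sigma(x)\le D_+\beta(\sigma)$.*
2. *For types (a), (b), (c), (e): $\operatorname{ind}x\le d$.*
3. *For types (b), (c), (d), (e): there is no valley of rank less than $d$ at $x$. Hence $d\le\operatorname{ind}x+\operatorname{null}x$ if $x$ is tame.*

To compare with [M], let $F_\sigma=F+\sigma^2G$ with $F,G\ge0$ of class $C^2$ and $G$ bounded on $B$. Assume only hypotheses (1) and (4). Theorem A applies at **every** small $\sigma>0$ and gives $2\sigma G(x_\sigma)\le D_+\beta(\sigma)$.

Since $\beta$ is monotone, $D_+\beta$ is integrable near $0$. So for every positive $\theta$ such that $\theta(\sigma)/\sigma$ is not integrable near $0$, there are $\sigma_k\to0$ with $\sigma_k^2G(x_{\sigma_k})=o(\theta(\sigma_k))$. This includes the rate in [M].

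Thus (2) is never needed, and (3) is not needed for the upper bound. For the lower bound, (3) can be weakened to tameness, and §9 shows that tameness cannot simply be omitted. (For dual families [M] prints $\operatorname{ind}\ge d$. Its proof gives $\operatorname{ind}+\operatorname{null}\ge d$, and $e^{-x^4}$ on $\mathbb R$ shows that the nullity is needed.)

A *derived number* of $\beta$ at $\sigma$ is a limit of $(\beta(\sigma+h_n)-\beta(\sigma))/h_n$ along some sequence $h_n\to0$ of either sign.

**Theorem B (entropy identity).** *Let $F_\sigma=F+\sigma^2G$ with $F,G\in C^2(X,[0,\infty))$. Let $\mathcal A$ be homological over a Noetherian ring, or cohomological over a field. Suppose that the hypotheses of Theorem A hold at $\sigma>0$, and that the critical points of $F_\sigma$ at level $\beta(\sigma)$ are tame. Then for every derived number $p$ of $\beta$ at $\sigma$ there is a critical point $x$ of $F_\sigma$ with*
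$$F_\sigma(x)=\beta(\sigma),\qquad 2\sigma G(x)=p,\qquad \operatorname{ind}x\le d\le\operatorname{ind}x+\operatorname{null}x .$$

Here $\beta$ is locally Lipschitz on $(0,\infty)$, because $\beta$ is nondecreasing and $\beta/\sigma^2$ is nonincreasing. Wherever $\beta'(\sigma)$ exists we get $\partial_\sigma F_\sigma(x)=\beta'(\sigma)$. This is a min-max analogue of Danskin's envelope theorem [D], with no nondegeneracy or isolatedness assumption. Mountain passes are included: take $B=\{x_0,x_1\}$ and let $S$ consist of the classes with boundary $[x_1]-[x_0]$.

Lemma 1 shows that hypothesis (3) forces the tangent space to be isomorphic to a Hilbert space. As stated, it therefore excludes the Sacks–Uhlenbeck energy $E_\alpha(u)=\int_\Sigma(1+|du|^2)^\alpha$ on $W^{1,2\alpha}$. Theorem A does apply to it.

**Theorem C.** *Let $\Sigma$ be a closed Riemannian surface, $\mathcal N$ a closed Riemannian manifold, and $0\ne a\in H_d(C^0(\Sigma,\mathcal N);R)$. Let $\beta(\alpha)$ be the min-max value of $E_\alpha$ over compact subsets of $W^{1,2\alpha}(\Sigma,\mathcal N)$ that carry $a$. For every $\alpha>1$ close to $1$ there is a smooth critical point $u$ of $E_\alpha$ with*
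$$E_\alpha(u)=\beta(\alpha),\qquad \int_\Sigma(1+|du|^2)^\alpha\log(1+|du|^2)\le D_+\beta(\alpha),\qquad \operatorname{ind}u\le d\le\operatorname{ind}u+\operatorname{null}u .$$

Along a sequence $\alpha_k\to1$ these maps satisfy the entropy hypothesis of Lamm's energy identity [L, Theorem 1.1], now together with both index bounds.

Finally, Theorem D in §8 needs no Palais–Smale condition. It extends the approximate index bound of [FG, BCJS] to Banach manifolds, for every $d$ and without Hölder continuity.

The choice of almost optimal sets below is Struwe's. The local deformations are in the spirit of [LS, FG, MN]. The main tool is a notion of *avoidable set*, which lets us compose these deformations without perturbing the functional.

## 2. Local models

**Lemma 1.** *Let $x$ be a critical point of $f\in C^2(X)$.*

(i) *If $\operatorname{ind}x\ge m$, there is a ridge of rank $m$ at $x$.*

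(ii) *Suppose that a Hilbert space $H$ embeds continuously and densely in $T_xX$, and that $d^2f(x)|_H$ is represented by a Fredholm operator $T$. Then $H=T_xX$ with equivalent norms, and $x$ is tame.*

*Proof.* (i) In a chart centred at $x$, split the model space as $V\oplus W$, where $\dim V=m$ and $d^2f(x)$ is negative definite on $V$. The implicit function theorem gives a $C^1$ map $\psi$ with $\psi(0)=0$ and $d_Vf(\psi(w),w)=0$.

For small $(v,w)$, the function $g(t)=f(\psi(w)+tv,w)$ satisfies $g'(0)=0$ and $g''\le-2\kappa|v|^2$, with $\kappa>0$ fixed. Hence $g(t)-g(1)\ge\kappa(1-t)^2|v|^2$. After rescaling, $(v,w)\mapsto(\psi(w)+v,w)$ is a ridge.

(ii) For $v\in(\ker T)^\perp$,
$$\|v\|_H\le C\|Tv\|_H=C\sup_{\|u\|_H\le1}d^2f(x)(v,u)\le C'\|v\|_{T_xX}.$$
So $(\ker T)^\perp$ is closed in $T_xX$. Since $\ker T$ has finite dimension, $H$ is closed too. Density and the open mapping theorem give the first claim.

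Suppose the index is finite. Let $V$ be the nonpositive spectral subspace of $T$ and let $W=V^\perp$. Then $\dim V=\operatorname{ind}x+\operatorname{null}x$, and the Hessian is coercive on $W$. Solve $d_Wf(v,\psi(v))=0$ by the implicit function theorem. The function $t\mapsto f(v,\psi(v)+tw)$ has zero derivative at $0$ and second derivative at least $2\kappa|w|^2$. As in (i), this gives a valley. ∎

## 3. Topological properties of the families

We use three standard facts.

**(T1)** A continuous map from a compact metric space of covering dimension at most $m$ to $\mathbb R^{m+1}$ is a uniform limit of continuous maps that omit $0$ [HW, Chapter VI].

**(T2)** If $(C,C_0)$ is a compact pair in an open pair $(O,O_0)$ of $X$, the inclusion is homotopic, as a map of pairs, to a map that factors through a finite simplicial pair.

Indeed, $O$ is an ANR [P2]. So for each $\varepsilon>0$ its identity is $\varepsilon$-homotopic to a map $O\xrightarrow{j}P\xrightarrow{k}O$ through a simplicial complex [H]. Take $\varepsilon<\rho(C_0,X\setminus O_0)$. The set $j(C)$ lies in a finite subcomplex. After subdivision, $j(C_0)$ lies in a subcomplex of it contained in $k^{-1}(O_0)$.

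**(T3)** An open pair in $\mathbb R^m$ has no homology or cohomology above degree $m$, with any coefficients.

A *deformation* is a locally Lipschitz map $X\to X$ that is homotopic to the identity rel $B$. It is immediate from the definitions that deformations map members of $\mathcal A$ to members, for all five types.

**Lemma 2.** *Consider a box disjoint from $B$. Put $\Lambda=Q_2\cap\{v=0\}$ and $\Gamma=Q_4\cap\{w=0\}$.*

**(U)** *Let the rank be $d+1$ and the type be (a), (b), (c) or (e). Every open set $O$ that contains a member contains a member disjoint from $\Lambda$.*

**(L)** *Let the rank be less than $d$ and the type be (b), (c), (d) or (e). Let $U\subset Q_1$ be open in $X$, and let $A\in\mathcal A$ satisfy $A\cap U\subset\Gamma$. Then every open set $O\supset A\setminus U$ contains a member.*

*Proof of (U).* Take a Lipschitz cutoff $\chi$ equal to $1$ on $Q_{5/2}$ and to $0$ outside $Q_3$. Let $\gamma:M\to O$ be continuous, with $M$ compact metric of dimension at most $d$. On $\gamma^{-1}(Q_4)$ write $\gamma=(v,w)$. By (T1), choose a nowhere zero $\tilde v$ with $|\tilde v-v|<\varepsilon<\frac12$. Put
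$$\gamma'=(v+\chi(\gamma)(\tilde v-v),\,w)$$
there, and $\gamma'=\gamma$ elsewhere. Then $\gamma'$ is homotopic to $\gamma$ rel $\gamma^{-1}(B)$, and it maps into $O$ for small $\varepsilon$. It misses $\Lambda$, because $\gamma'\in Q_2$ forces $\chi(\gamma)=1$. This settles (a).

For (b), apply this to the finite $\Delta$-complex formed by the simplices of a relative cycle in $O$ with class in $S$.

For (c), (T2) gives a map from a finite complex to $O$ that pulls $a$ back nontrivially. Restriction to the $d$-skeleton is injective on $H^d$, so we take that skeleton as $M$.

For (e), let $\gamma$ be the inclusion of a member $A\subset O$. The projection of $A\cap Q_4$ to $V\cong\mathbb R^{d+1}$ is Lebesgue null. So we may take $\tilde v=v-v_0$ with $v_0$ a small constant. Then $\gamma'$ is the restriction of a deformation.

*Proof of (L).* For (b) and (c), choose an open $O'$ with $A\setminus U\subset O'\subset\overline{O'}\subset O$. Put $Y=A\cup(\Gamma\cap U)$ and $Y'=Y\cap O'$. The sets $Y'$ and $Y\cap U=\Gamma\cap U$ form an open cover of $Y$. By excision and (T3), $H_d(Y,Y')=0$ and $H^d(Y,Y')=0$. Hence $H_d(Y',A\cap B)\to H_d(Y,A\cap B)$ is onto, and $H^d(Y)\to H^d(Y')$ is injective. So the compact set $\overline{Y'}\subset O$ is a member.

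For (d) and (e), we show that $A\setminus U$ is a member. Otherwise some $h$ with $h|_B\in\mathcal H$ satisfies $|h|>\varepsilon>0$ on $A\setminus U$. By (T1) and Tietze's theorem there is a continuous $k:X\to\mathbb R^d$ with $|k|\le\varepsilon$, $k|_B=0$, and $h+k\ne0$ on $\Gamma$. Then $h+k$ has no zero on $A$, a contradiction. ∎

Theorem A uses only deformation invariance and Lemma 2. Both pass to unions of families of one type whose boundaries lie in $B$, so such unions are covered too.

## 4. Avoidable sets

In this section $f$ and $c$ are as in Theorem A. Let $K$ be the compact set of critical points at level $c$. For a modulus $\omega$ and $\tau>0$, put
$$A^{\omega,\tau}=\{y'\in X:\ f(y')+\omega(\rho(y,y'))<f(y)+\tau\ \text{ for some }y\in A\}.$$
This is an open neighbourhood of $A$. Since $\omega(\frac{s+t}2)\le\omega(s)+\omega(t)$,
$$A_1\subset A^{\omega,\tau/2},\quad A_2\subset A_1^{\omega,\tau/2}\quad\Longrightarrow\quad A_2\subset A^{\omega(\cdot/2),\tau}.\tag{4.1}$$
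A deformation $\Psi$ is an *$\omega$-descent* if $f(\Psi y)+\omega(\rho(y,\Psi y))\le f(y)$ for all $y$. In that case $\Psi(A)\subset A^{\omega,\tau}$ for all $\tau>0$.

**Definition.** A set $Y\subset X$ is *avoidable* if there are $r,\eta>0$ and a modulus $\omega$ with the following property. For every $A\in\mathcal A$ with $\max_Af<c+\eta$ and every $\tau>0$, there is $A'\in\mathcal A$ with
$$A'\subset A^{\omega,\tau},\qquad A'\cap N_r(Y)\subset\{f<c-\eta\}.$$

The data $r,\eta,\omega$ may always be decreased. Subsets of an avoidable set $Y$ are avoidable, and so is $N_{r/2}(Y)$. Hence the set
$$\mathcal E=\{x\in X:\{x\}\text{ is not avoidable}\}$$
is closed.

**Lemma 3.**

(i) *Finite unions of avoidable sets are avoidable.*

(ii) *If $\|df\|\ge b>0$ on $N_{3r}(Y)\cap\{|f-c|<3r\}$ for some $r>0$, then $Y$ is avoidable.*

(iii) *$\mathcal E$ is a nonempty compact subset of $K$. Every closed set disjoint from $\mathcal E$ is avoidable.*

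*Proof.* (i) Let $Y_1,Y_2$ be avoidable with common data $(r,\eta_0,\omega)$. Put $\eta=\frac13\min(\eta_0,\omega(r/2))$. Let $\max_Af<c+\eta$; we may assume $\tau\le\eta$. Use the avoidability of $Y_1$ to get $A_1\subset A^{\omega,\tau/2}$, and then that of $Y_2$ to get $A_2\subset A_1^{\omega,\tau/2}$.

Let $y_2\in A_2$ satisfy $f(y_2)\ge c-\eta$. Then $y_2\notin N_r(Y_2)$. A corresponding point $y_1\in A_1$ satisfies
$$f(y_1)>c-\eta_0,\qquad \omega(\rho(y_1,y_2))<2\eta+\tau\le\omega(r/2).$$
Thus $y_1\notin N_r(Y_1)$, and so $y_2\notin N_{r/2}(Y_1)$. By (4.1), $Y_1\cup Y_2$ is avoidable with data $(r/2,\eta,\omega(\cdot/2))$.

(ii) We may assume $3r<c-\sup_Bf$. On the given open set there is a locally Lipschitz vector field $\xi$ with $\|\xi\|\le1$ and $df(\xi)\le-b/2$ [P1]. Multiply it by a locally Lipschitz cutoff supported in that set and equal to $1$ on $N_{2r}(Y)\cap\{|f-c|<2r\}$. By completeness the time-$r$ flow map $\Psi$ exists. It is a descent with $\omega(s)=bs/2$.

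Put $\eta=\min(r,br/4)$. Suppose $f(y)<c+\eta$ and $\Psi y\in N_r(Y)\cap\{f\ge c-\eta\}$. Then the cutoff equals $1$ along the trajectory, so $f$ drops by at least $br/2\ge2\eta$. This is impossible. So $A'=\Psi(A)$ works.

(iii) By (ii), $\mathcal E\subset K$, so $\mathcal E$ is compact. Let $Y$ be closed and disjoint from $\mathcal E$. Cover $Y\cap K$ by finitely many avoidable open sets, with union $U$. By the Palais–Smale condition, the closed set $Y\setminus U$ satisfies the hypothesis of (ii). So $Y$ is avoidable by (i). Finally, $X$ is not avoidable, by the definition of $c$. Hence $\mathcal E\neq\emptyset$. ∎

For a valley disjoint from $B$, define its *valley map* by
$$\Psi(v,w)=(v,(1-\chi(v,w))w),$$
extended by the identity. Here $\chi$ is a Lipschitz cutoff equal to $1$ on $Q_2$ and to $0$ outside $Q_3$. The valley map is a descent and sends $Q_2$ into the compact set $\Gamma$. It is homotopic to the identity through maps that do not increase $f$.

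**Lemma 4.** *Every $x\in\mathcal E$ satisfies conclusions 2 and 3 of Theorem A.*

*Proof.* We show that a point $x\in K$ violating either conclusion is avoidable. Shrink boxes so that they miss $B$. Decrease their moduli so that the defining inequalities hold with displacements measured either in coordinates or by $\rho$.

*Upper bound.* Suppose $\operatorname{ind}x>d$ and (U) holds. Take a ridge of rank $d+1$, with modulus $\omega$. Given $A$ and $\tau$, (U) gives a member $A_1\subset A^{\omega,\tau/2}$ disjoint from $\Lambda$. By compactness, $|v|\ge\delta>0$ on $A_1\cap Q_2$.

Take a Lipschitz cutoff $\chi$ equal to $1$ on $Q_1$ and to $0$ outside $Q_2$, and set
$$\Psi(v,w)=\Big(v+\chi(v,w)\frac{v}{\max(|v|,\delta)},\ w\Big).$$
By the ridge inequality, $\Psi$ is an $\omega$-descent, with $\omega$ independent of $\delta$. It preserves $w$, never decreases $|v|$, and increases $|v|$ by $1$ on $A_1\cap Q_1$. So $\Psi(A_1)$ misses $Q_1$. By (4.1), $\{x\}$ is avoidable.

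*Lower bound.* Suppose there is a valley of rank less than $d$ at $x$ and (L) holds. Let $\Psi$ be the valley map. Put $\eta=\omega(1)/2$ and $U=\operatorname{int}Q_1\cap\{f>c-\eta\}$.

Suppose $f(y)<c+\eta$ and $\Psi y\in U$. Then $y=(v,w)$ with $|v|<1$, $(1-\chi)|w|<1$ and $\omega(\chi|w|)<\omega(1)$. Hence $|w|<2$, so $\Psi y\in\Gamma$.

Thus $\Psi(A)\cap U\subset\Gamma$ whenever $\max_Af<c+\eta$. Choose $r$ with $\overline{N_r(x)}\subset U$. The open set $A^{\omega,\tau}\setminus\overline{N_r(x)}$ contains $\Psi(A)\setminus U$. By (L) it contains a member. So $\{x\}$ is avoidable. ∎

## 5. Proof of Theorem A

Let $p=D_+\beta(\sigma)\in[0,\infty]$. By Lemma 4 it suffices to find $x\in\mathcal E$ with $\dot F_\sigma(x)\le p$. If $p=\infty$, any point of $\mathcal E$ will do.

Otherwise choose $h_n\downarrow0$ and $A_n\in\mathcal A$ with $\sup_{A_n}F_{\sigma+h_n}\le c+ph_n+o(h_n)$. Then $\max_{A_n}f\to c$. On $T_n=A_n\cap\{f\ge c-h_n^2\}$ we have, uniformly,
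$$\frac{F_{\sigma+h_n}-f}{h_n}\le p+o(1).\tag{5.1}$$

Let $Z_m$ be the closure of $\bigcup_{n\ge m}T_n$. Suppose that $Z_m$ is avoidable, with data $(r,\eta,\omega)$. For large $n\ge m$, apply the definition to $A_n$ with $\tau=h_n^2$. The resulting member contains a point $y'$ with $f(y')\ge c$, and necessarily $y'\notin N_r(Z_m)$. A corresponding $y\in A_n$ lies in $T_n$ and satisfies
$$\omega(\rho(y,y'))<\max_{A_n}f-c+h_n^2 .$$
For large $n$ this gives $\rho(y,y')<r$, a contradiction.

By Lemma 3(iii), the nested compact sets $Z_m\cap\mathcal E$ are therefore nonempty. A point $x$ of their intersection is a limit of points $y_k\in T_{n_k}$ with $n_k\to\infty$. By (5.1), $\dot F_\sigma(x)\le p$. ∎

## 6. Proof of Theorem B

A cohomological family over a field is the homological family with $S=\{b:\langle a,b\rangle\ne0\}$. So assume that $\mathcal A$ is homological. By Lemma 4 and tameness, each point of $\mathcal E$ satisfies both index bounds and has a valley. We must find $x\in\mathcal E$ with $G(x)=q$, where $q=p/(2\sigma)$.

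**Lemma 5.** *There is an open set $\Omega\supset\mathcal E$ such that, for all small $\theta>0$, the image of*
$$H_d(\Omega,\Omega\cap\{f<c-2\theta\})\longrightarrow H_d(X,\{f<c-\theta\})$$
*is finitely generated.*

*Proof.* Cover $\mathcal E$ by balls $N_{r_i}(x_i)$, $1\le i\le m$, such that $N_{2r_i}(x_i)$ lies in the part $Q_2$ of a valley at $x_i$ disjoint from $B$. Let $\Psi_i$ be the valley maps and $\Gamma_i$ the corresponding compact sets. The $\Psi_i$ are $\omega$-descents for a common $\omega$. Put
$$\Psi=\Psi_m\circ\dots\circ\Psi_1,\qquad 2\kappa=\omega\big(\tfrac1m\min_ir_i\big),\qquad \Omega=\{f<c+\kappa\}\cap\bigcup_iN_{r_i}(x_i).$$

Suppose $y\in\Omega\cap N_{r_i}(x_i)$ and $f(\Psi y)\ge c-\kappa$. Each of the $m$ steps lowers $f$ by less than $2\kappa$, so it moves the point by less than $r_i/m$. The point therefore lies in $N_{2r_i}(x_i)$ before step $i$, and in $\Gamma_i$ after it. Hence $D=\Psi(\Omega)$ satisfies
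$$D\cap\{f\ge c-\kappa\}\subset C:=\bigcup_i\Psi_m\circ\dots\circ\Psi_{i+1}(\Gamma_i),$$
and $C$ is compact.

Let $2\theta<\kappa$. The map $\Psi$ is homotopic to the identity through maps that do not increase $f$. So the map in the lemma factors through $H_d(D,D\cap\{f<c-2\theta\})$. Excising $D\cap\{f<c-\kappa\}$ shows that its image lies in the image of $H_d(C,C\cap\{f\le c-2\theta\})$. By (T2), this last map factors through the homology of a finite simplicial pair. Since $R$ is Noetherian, the lemma follows. ∎

Let $h_n\to0$ realise $p$. After passing to a subsequence, $(\sigma+h_n)^2=\sigma^2+st_n$ with $s\in\{\pm1\}$ fixed and $t_n\downarrow0$. Put
$$g=s(G-q),\qquad b(t)=\inf_{A\in\mathcal A}\max_A(f+tg).$$
Then
$$b(t_n)=\beta(\sigma+h_n)-st_nq=c+o(t_n).\tag{6.1}$$
Since $0\le\sigma^2G\le f$, we have $|g|\le C_0(1+f)$ for a constant $C_0$.

Suppose, for a contradiction, that $g$ has no zero on $\mathcal E$. Then $|g|>\varepsilon$ on $\mathcal E$ for some $\varepsilon>0$. By Lemma 3(iii), the closed set
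$$Y=\{|g|\le\varepsilon\}\cup(X\setminus\Omega)$$
is avoidable, with data $(r,\eta,\omega)$ and $r\le1$. Fix $\theta$ as in Lemma 5 with $2\theta<\min(\eta,c-\sup_Bf)$.

**Step 1: almost optimal sets.** Choose $A_n\in\mathcal A$ with $\max_{A_n}(f+t_ng)\le c+o(t_n)$. The bound on $|g|$ gives $\max_{A_n}f\to c$. For large $n$, let $A_n'\subset A_n^{\omega,t_n^2}$ be given by the avoidability of $Y$. Then $\max_{A_n'}f\to c$. We claim that for large $n$,
$$f<c\quad\text{on }A_n'\cap\{g>0\}.\tag{6.2}$$

Suppose $y'\in A_n'$ has $f(y')\ge c$ and $g(y')>0$. The ball $N_r(y')$ is connected and misses $Y$, so $g>\varepsilon$ on it. As in §5, for large $n$ a corresponding point $y\in A_n$ lies in this ball and has $f(y)>c-t_n^2$. Thus $(f+t_ng)(y)>c-t_n^2+\varepsilon t_n$, which is impossible for large $n$. This proves (6.2). Discard the finitely many remaining $n$.

**Step 2: splitting the cycles.** Take a relative cycle $z_n$ in $A_n'$ with class in $S$. The set $A_n'$ is covered by the three open sets
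$$\{f<c-2\theta\},\qquad \Omega\cap\{g>\varepsilon\},\qquad\{g<-\varepsilon\}.$$
After subdivision, write $z_n=z_n^0+z_n^++z_n^-$ accordingly.

A simplex occurring in $\partial z_n^+$ cannot occur in $\partial z_n^-$. So it occurs in $\partial z_n$ or in $\partial z_n^0$, and therefore lies in $\{f<c-2\theta\}$. By Lemma 5, the classes $[z_n^+]\in H_d(X,\{f<c-\theta\})$ lie in a finitely generated module. Since $R$ is Noetherian, they are all linear combinations of finitely many of them.

By (6.2) and compactness, those finitely many chains lie in $\{f<c-\delta\}$ for some $\delta\in(0,\theta]$. So **for every $n$**, the chain $z_n^+$ differs by a boundary from a chain $u_n$ in $\{f<c-\delta\}$, with $\delta$ independent of $n$.

**Step 3: better competitors.** The relative cycle $z_n^0+u_n+z_n^-$ has the same class as $z_n$. Its support is thus a member of $\mathcal A$, and it lies in
$$\{f<c-\delta\}\ \cup\ \{g<-\varepsilon,\ f\le\max\nolimits_{A_n'}f\}.$$
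Hence, for all $t>0$ and all $n$,
$$b(t)\le\max\big\{c-\delta+C_0(1+c)t,\ \max\nolimits_{A_n'}f-\varepsilon t\big\}.$$
Letting $n\to\infty$ gives $b(t)\le c-\varepsilon t$ for all small $t>0$. This contradicts (6.1). ∎

## 7. Elliptic integrals are tame

Consider sections $\xi$ of a Euclidean vector bundle with connection over a closed Riemannian $n$-manifold $M$. Let $\ell\ge1$ and $p>\max(n,2)$. Write $z(\xi)=(\xi,\dots,\nabla^{\ell-1}\xi)$ and $P(\xi)=\nabla^\ell\xi$. For related finite-dimensional reductions, see [CV, CDV].

**Proposition 6.** *Suppose that $f(\xi)=\int_ML(x,z(\xi),P(\xi))$ near $0\in W^{\ell,p}$. Suppose that, for small $|z|$, the integrand $L$ is smooth and satisfies, with $\nu>0$,*
$$\nu(1+|P|)^{p-2}\le L_{PP}\le C(1+|P|)^{p-2},\qquad |L_{zP}|\le C(1+|P|)^{p-1},\qquad |L_{zz}|\le C(1+|P|)^p .$$
*If $0$ is a critical point of $f$, then it is tame.*

*Proof.* The Hessian $H$ at $0$ is the quadratic form of a self-adjoint, strongly elliptic operator $J$ with smooth coefficients. Let $V$ be the span of its eigensections with nonpositive eigenvalue. These are smooth, and $\dim V=\operatorname{ind}+\operatorname{null}<\infty$. Let $V^\perp$ denote the $L^2$-orthogonal complement, and put $W=V^\perp\cap W^{\ell,p}$. The form $H$ is positive definite on $V^\perp\cap W^{\ell,2}$.

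By Schauder theory, $J:V^\perp\cap C^{2\ell,1/2}\to V^\perp\cap C^{0,1/2}$ is an isomorphism. Apply the implicit function theorem to the Euler–Lagrange operator, projected to $V^\perp$. This gives a $C^1$ map $v\mapsto\psi(v)\in V^\perp\cap C^{2\ell,1/2}$ with $\psi(0)=0$, such that $\xi_v=v+\psi(v)$ satisfies $df(\xi_v)|_W=0$.

Put $\Theta(w)=\int_M\big(|z(w)|^2+|P(w)|^2+|P(w)|^p\big)$. We claim that for some $\kappa>0$ and all small $(v,w)\in V\times W$,
$$df(\xi_v+w)\,w\ge\kappa\,\Theta(w).\tag{7.1}$$

This suffices. Indeed, $z(w)$ is bounded by the Sobolev embedding, so $\Theta(w)\ge\kappa'\|w\|_{W^{\ell,p}}^p$. Integrating along the ray gives
$$f(\xi_v+w)-f(\xi_v+tw)\ge\kappa''(1-t^p)\|w\|^p\ge\kappa''((1-t)\|w\|)^p .$$
So $(v,w)\mapsto\xi_v+w$ is a valley after rescaling.

Suppose (7.1) fails. Then there are $v_k\to0$ and $0\ne w_k\to0$ in $W$ with $df(\xi_{v_k}+w_k)w_k\le o(\Theta_k)$, where $\Theta_k=\Theta(w_k)$. Write $z_k=z(w_k)$ and $P_k=P(w_k)$. Then $z_k\to0$ uniformly. Since $df(\xi_{v_k})w_k=0$,
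$$df(\xi_{v_k}+w_k)w_k=\int_M\mathsf A_k[P_k,P_k]+2\mathsf B_k[z_k,P_k]+\mathsf C_k[z_k,z_k].\tag{7.2}$$
Here $\mathsf A_k,\mathsf B_k,\mathsf C_k$ are the averages of $L_{PP},L_{zP},L_{zz}$ along the segment from $\xi_{v_k}$ to $\xi_{v_k}+w_k$. Since $\xi_{v_k}\to0$ in $C^\ell$,
$$\mathsf A_k\ge\nu'(1+|P_k|^{p-2}),\qquad|\mathsf B_k|\le C(1+|P_k|^{p-1}),\qquad|\mathsf C_k|\le C(1+|P_k|^p).$$

Choose $\varepsilon_k\to0$ so slowly that $D_k=\{|P_k|>\varepsilon_k\}$ has measure tending to $0$. Along a subsequence, $w_k/\sqrt{\Theta_k}$ converges to some $\hat w\in V^\perp$, weakly in $W^{\ell,2}$ and strongly in $W^{\ell-1,2}$. In particular $\int_{D_k}|z_k|^2=o(\Theta_k)$. The contribution of $D_k$ to the last two terms of (7.2) is therefore bounded in absolute value by
$$C\int_{D_k}\big(|z_k||P_k|+|z_k|^2\big)+C\|z_k\|_\infty\int_M|P_k|^p=o(\Theta_k).$$

Off $D_k$, the three coefficients converge uniformly to those of $H$. Also $\hat P_k=1_{M\setminus D_k}P_k/\sqrt{\Theta_k}$ converges weakly in $L^2$ to $P(\hat w)$. Divide (7.2) by $\Theta_k$ and expand the leading term around $P(\hat w)$. This gives
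$$H(\hat w,\hat w)+\nu\int_M|\hat P_k-P(\hat w)|^2+\frac{\nu'}{\Theta_k}\int_{D_k}\big(|P_k|^2+|P_k|^p\big)\le o(1).$$
All three terms are nonnegative. So $\hat w=0$, $\hat P_k\to0$ in $L^2$, and the last term tends to $0$. Since $|P_k|^p\le|P_k|^2$ off $D_k$, we get $\Theta_k=o(\Theta_k)$, a contradiction. ∎

**Proof of Theorem C.** We use the following facts from [SU, §2]. The space $X=W^{1,2\alpha}(\Sigma,\mathcal N)$ is a complete Finsler manifold, and its inclusion in $C^0(\Sigma,\mathcal N)$ is a homotopy equivalence. The energy $E_\alpha$ is $C^2$ and satisfies the Palais–Smale condition. For $\alpha$ near $1$, its critical points are smooth.

At a critical point $u$, use the chart $\xi\mapsto\exp_u\xi$. The integrand becomes $(1+|a_0(x,\xi)+a_1(x,\xi)\nabla\xi|^2)^\alpha$, where $a_0,a_1$ are smooth and $a_1$ is uniformly injective for small $|\xi|$. Proposition 6 applies with $\ell=1$ and $p=2\alpha$. So $u$ is tame.

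Apply Theorem A on $X$ with $F_{\alpha+h}=E_{\alpha+h}$, which may take the value $+\infty$. Compact subsets of $W^{1,2(\alpha+h)}$ are compact in $X$, so the min-max value of $E_{\alpha+h}$ computed in $X$ is at most $\beta(\alpha+h)$. By convexity in the exponent,
$$\frac{E_{\alpha+h}(u)-E_\alpha(u)}h\ge\int_\Sigma(1+|du|^2)^\alpha\log(1+|du|^2).$$
The right side is lower semicontinuous on $X$ by Fatou's lemma. It is therefore at most $\dot F_\alpha(u)$, and Theorem A gives all the assertions. ∎

## 8. Without the Palais–Smale condition

In this section $\rho$ may be any metric inducing the topology of $X$, and completeness is not needed.

**Theorem D.** *Let $\mathcal A$ be homotopic, $f\in C^2(X)$, and $\sup_Bf<c=\inf_{A\in\mathcal A}\max_Af\in\mathbb R$. Let $A_n\in\mathcal A$ satisfy $\max_{A_n}f\to c$, and put $T_n=A_n\cap\{f\ge c\}$.*

*Suppose there are $R>0$ and $L\ge1$ such that each $x\in\bigcup_nT_n$ is the centre of an $L$-bi-Lipschitz $C^2$ chart $\phi_x$, defined on the $R$-ball of $T_xX$, whose image contains $N_{R/L}(x)$. Suppose also that the first and second derivatives of the functions $f_x=f\circ\phi_x$ are equicontinuous at $0$.*

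*Then there are $x_n\in T_n$ and $\zeta_n\to0^+$ such that $\|df_{x_n}(0)\|\le\zeta_n$, and there is no $(d+1)$-dimensional subspace on which $d^2f_{x_n}(0)\le-\zeta_n\|\cdot\|^2$.*

With the sets $A_n$ of §5, the points $x_n$ also satisfy the entropy bound (5.1). In the setting of [BCJS] the sets $T_n$ are uniformly bounded, and radial projection onto the constraint provides the charts.

*Proof.* Otherwise there are $b>0$ and infinitely many $n$ such that every $x\in T_n$ violates the conclusion with $\zeta_n=4b$. By equicontinuity there is $s\in(0,1)$, independent of $n$ and $x$, with $(d+2)L^2s<R$, such that one of the following holds throughout the ball of radius $(d+2)L^2s$:

- **(I)** $df_x(e)\le-b$ for a fixed unit vector $e$;
- **(II)** $d^2f_x\le-2b\|\cdot\|^2$ on a fixed subspace $V$ of dimension $d+1$.

Fix such an $n$ with $\max_{A_n}f<c+bs^2/2$. Write $A_n=\gamma(M)$ and $M'=\gamma^{-1}(T_n)$.

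By Ostrand's theorem [E, §3.2], every finite open cover of $M$ has a finite open refinement that splits into $d+1$ families of pairwise disjoint sets. So we can cover $M'$ by finitely many open sets $U_{ij}\subset M\setminus M_0$, with $0\le j\le d$ and disjoint for fixed $j$, such that $\gamma(U_{ij})\subset N_{Ls}(x_{ij})$ for some $x_{ij}\in T_n$. Choose cutoffs $\chi_{ij}$ with compact support in $U_{ij}$ and with $\max_{i,j}\chi_{ij}=1$ on an open set $M''\supset M'$.

Fix $\tau>0$. For $j=0,\dots,d$ in turn, modify the current map $\tilde\gamma$ on each $\operatorname{supp}\chi_{ij}$ by adding $s\chi_{ij}e_{ij}$ in the chart at $x_{ij}$. The unit vector field $e_{ij}$ is chosen as follows.

- In case (I), take $e_{ij}=e$.
- In case (II), use (T1) to approximate the $V^*$-valued map $df_{x_{ij}}(\tilde\gamma)|_V$ within $\tau$ by a nowhere zero map $\lambda$. Let $e_{ij}$ be the normalised vector dual to $-\lambda$ for some inner product on $V$. Then $df_{x_{ij}}(\tilde\gamma)e_{ij}\le\tau$.

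Each step moves points by at most $Ls$, so all segments stay in the balls above. By Taylor's formula, each step changes $f\circ\tilde\gamma$ by at most $\tau-bs^2\chi_{ij}^2$.

The final map is homotopic to $\gamma$ rel $M_0$. On $M''$ it satisfies $f<c-bs^2/2+(d+1)\tau$. On the compact set $M\setminus M''$ we had $f\circ\gamma<c$, and $f$ has increased by at most $(d+1)\tau$. For small $\tau$ we obtain a member on which $f<c$, a contradiction. ∎

## 9. The lower bound fails without tameness

On $\ell^2$ let $Te_n=e_n/n$. On $X=\ell^2\times\ell^2$ put
$$f(y,z)=\langle Ty,y\rangle+\langle Tz,z\rangle+q(y,z),\qquad q=-|y|^4-|z|^4+4|y|^2|z|^2 .$$
Consider the mountain pass between $(2e_1,0)$ and $(0,2e_1)$, where $f=-12$. This is a homological family with $d=1$.

Every path between these points meets $\{|y|=|z|\}$, where $f\ge0$. Conversely, move within the sphere $\{|y|=2,\ z=0\}$ to $(2e_n,0)$, then radially to $0$, and leave symmetrically in the $z$ factor. Along this path $f\le1/(4n^2)$. Hence $c=0$.

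Put $a=|y|^2$ and $b=|z|^2$. Then $|\nabla q|^2=16\big(a(2b-a)^2+b(2a-b)^2\big)$, which vanishes only for $a=b=0$. By homogeneity, $|\nabla q(x)|\ge\kappa|x|^3$ with $\kappa>0$. So a Palais–Smale sequence $x_k$ at level $0$ is bounded. With $T$ acting on both factors,
$$2\langle Tx_k,x_k\rangle=4f(x_k)-df(x_k)x_k\to0 .$$
Thus $Tx_k\to0$, so $\nabla q(x_k)\to0$, and so $x_k\to0$.

All hypotheses of Theorem A therefore hold, and $0$ is the only critical point at level $c$. Its Hessian $2T$ is positive definite, so $\operatorname{ind}+\operatorname{null}=0<d$.
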